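# Exact current statistics of aligning run-and-tumble particles with annealed and quenched initial conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the statistics of the integrated current $Q$ through the origin for a one-dimensional gas of *interacting* run-and-tumble particles released from a step profile. Particles that meet head-on align with probability $\alpha$ and rebound otherwise, so that $\alpha=0$ is the ideal gas. For every $\alpha$, time $t$ and initial configuration, we express all factorial moments of $Q$ as contour integrals. This gives the variance in real time, at any density and initial magnetization, for all four annealed and quenched averages. Alignment leaves the mean current unchanged, but it modifies the short time $t^2$ law and the long time ratio $\sqrt2$ of annealed to quenched variances. At high density the current is no longer self-averaging, and in the persistent regime it follows a Beta law. For every $\alpha>0$, the quenched probability of a current of order $t$ decays as $e^{-c\,t\ln t}$ and the annealed probability as $e^{-c'\,t\ln\ln t}$. We find both constants exactly.

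## 1. Introduction

Self-propelled particles move persistently and often adjust their direction to that of their neighbours [1]. The run-and-tumble particle (RTP) is the standard minimal description of persistence [2]. Alignment produces moving flocks even in one dimension [3], including when particles simply copy each other's direction [4].

One-dimensional transport remembers how the system was prepared [5–7]. For RTPs the preparation involves a density field and a magnetization field. Each can be held fixed (quenched) or allowed to fluctuate (annealed), which gives four ensembles. We study the number $Q$ of particles transferred to $x>0$ by time $t$ when all particles start at $x\le0$.

For independent RTPs much is known. Banerjee *et al* [8] found the annealed distribution of $Q$ and a quenched large deviation form with speed $t^2$. Jose, Rosso and Ramola introduced the four ensembles [9]. They then computed the variance in each for arbitrary initial magnetization, with the quenched density results given in Laplace space [10]. Touzo, Le Doussal and Schehr [11] recently obtained the fully quenched rate functions left open in [10]. Other ideal active gases have been solved in [12,13].

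For interacting active particles, the available results use hydrodynamic limits of lattice gases [14,15], a truncation of correlations [16], or linearization and first order perturbation theory in the interaction [11]. We know of no exact finite time solution for the current at finite density and finite interaction strength.

Here we give such a solution. We keep the dynamics and initial conditions of [10] and add a binary aligning collision of arbitrary strength. We obtain the full distribution of $Q$ from any initial configuration, and the variances of [10] follow as the second cumulant at zero interaction. We also find two effects that are not perturbative: the loss of self-averaging at high density, and a change in the speed of the large deviations.

Our method comes from integrable probability. The nested contour form of the Bethe ansatz follows [17]. The closest formulas are those for the Beta random walk [18] and sticky Brownian motions [19], which are related to higher spin vertex models [20]. Quadratic two-body relations and instantaneous cascades appear in [21,22]. The reduction of factorial moments to few-particle problems is the consistency property of [23]. We prove directly everything we need from these ideas.

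Section 2 defines the model and section 3 states the results. Section 4 solves the many particle problem, and section 5 applies the solution to the different initial conditions. We conclude in section 6. Three appendices contain the asymptotic estimates and the Laplace inversions.

## 2. Microscopic model

Consider $N$ point particles at $x_1\le\dots\le x_N$, with
$$\dot x_i=v\,m_i,\qquad m_i=\pm1. \tag{1}$$
Each $m_i$ flips independently at rate $\gamma$. The initial positions are distinct and non-positive. Whenever $x_i=x_{i+1}$ and $(m_i,m_{i+1})=(+,-)$, the pair collides instantaneously:
$$(+,-)\longrightarrow\begin{cases}(-,+)&\text{with probability }1-\alpha,\\ (+,+)&\text{with probability }\alpha/2,\\ (-,-)&\text{with probability }\alpha/2.\end{cases} \tag{2}$$

Aligned particles travel together as a point-like flock. A collision, or a tumble inside a flock, can create further head-on pairs at the same point. Rule (2) is then applied repeatedly, leftmost pair first, until none remains. This cascade is a finite absorbing Markov chain, so it ends with probability one.

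The process is well defined at all times. Particles move on straight space-time lines issued from initial positions or from tumbles, and collisions create no new lines. A history with $K$ tumbles therefore contains at most $(N+K)^2$ meetings.

At $\alpha=0$ a rebound is a crossing with the labels exchanged, and we recover the model of [10]. We use the parameters
$$\kappa=\frac{\alpha}{2-\alpha}\in[0,1],\qquad \ell=\frac v\gamma,\qquad D_{\rm eff}=\frac{v^2}{2\gamma}. \tag{3}$$
The current $Q$ equals the number of particles in $x>0$ at time $t$.

### 2.1. Annealed and quenched averages

Each particle receives the state $\pm$ with probability $f^\pm$, where $f^++f^-=1$. The particles are then placed uniformly in $[-L,0]$ and ordered. We let $N,L\to\infty$ with $N/L\to\rho$.

Write $\langle\cdot\rangle$ for the average over histories from a fixed initial configuration, and $\mathbb E_x$, $\mathbb E_m$ for the averages over initial positions and states. Following [9,10], the four cumulant generating functions are
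$$\begin{aligned}(a,a):&\ \ln \mathbb E_m\mathbb E_x\langle e^{-pQ}\rangle, &\qquad (a,q):&\ \mathbb E_m\ln \mathbb E_x\langle e^{-pQ}\rangle,\\ (q,q):&\ \mathbb E_m\mathbb E_x\ln\langle e^{-pQ}\rangle, & (q,a):&\ \mathbb E_x\ln \mathbb E_m\langle e^{-pQ}\rangle.\end{aligned} \tag{4}$$
The first label refers to the density and the second to the magnetization. The corresponding second cumulants are denoted $\sigma^2_{a,a}$, and so on. We write $N_t$ for the number of particles initially in $(-vt,0]$, so that $Q\le N_t$.

## 3. Summary of the main results

**Full distribution.** For every initial configuration, $\alpha\in[0,1]$, $t>0$ and $k\ge1$,
$$\Big\langle\binom Qk\Big\rangle=\sum_{i_1<\dots<i_k}u_k(x_{i_1},m_{i_1};\dots;x_{i_k},m_{i_k};t). \tag{5}$$
The sum runs over the particles initially in $(-vt,0]$, and
$$u_k=\oint_{C_1}\!\!\cdots\oint_{C_k}\ \prod_{i<j}\frac{w_j-w_i}{w_j-w_i-\kappa}\ \prod_{i=1}^k\Big(\frac{w_i}{1+w_i}\Big)^{\nu_i}\exp\Big(\frac{A_i}{w_i}-\frac{B_i}{1+w_i}\Big)\frac{dw_i}{2\pi \mathrm i\,w_i}. \tag{6}$$
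Here
$$\nu_i=\frac{1-m_i}2,\qquad A_i=\frac\gamma2\Big(t+\frac{x_i}v\Big),\qquad B_i=\frac\gamma2\Big(t-\frac{x_i}v\Big).$$
The contour $C_j$ is the positively oriented circle with diameter $[-r_j/(1+2r_j),\,r_j]$, for any $r_1>0$ and $r_{j+1}>r_j+\kappa$. It encloses $0$ and $C_i+\kappa$ for $i<j$, and it excludes $-1$.

The finite sum $\langle e^{-pQ}\rangle=\sum_k(e^{-p}-1)^k\langle\binom Qk\rangle$ then gives the whole distribution. At $\kappa=0$ the integral factorizes and yields the product formula of [8,10].

**Variance.** The mean current does not depend on $\alpha$. In each of the four ensembles,
$$\sigma^2(t)=\sigma^2(t)\big|_{\alpha=0}+\rho^2\Delta(t), \tag{7}$$
with no higher powers of the density. The function $\Delta$ is the same in all four and is strictly positive for $\alpha>0$. It is given by
$$\Delta(t)=4\alpha\ell^2\oint\!\!\oint_{|\zeta|<|\eta|<1}\frac{d\zeta\,d\eta}{(2\pi \mathrm i)^2}\,\frac{\zeta\,(f^++f^-\zeta)(f^-+f^+\eta)\;e^{\frac{\gamma t}2(\zeta+\zeta^{-1}+\eta+\eta^{-1}-4)}}{(1-\zeta^2)(\eta-\zeta)(1+\zeta\eta)\,\mathcal D(\zeta,\eta)}, \tag{8}$$
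where the contours are circles about the origin and
$$\mathcal D(\zeta,\eta)=1-\tfrac\alpha2(\zeta+\eta)-(1-\alpha)\zeta\eta .$$

The ideal gas terms in (7) are those of [10]. With $I_n$ the modified Bessel functions, the annealed density variances at $\alpha=0$ equal the mean
$$\mu(t)=\frac{\rho vt}2e^{-\gamma t}\big[I_0(\gamma t)+I_1(\gamma t)\big]+\frac{\rho\ell}4(f^+-f^-)(1-e^{-2\gamma t}). \tag{9}$$
Inverting the Laplace transforms of [10] gives the other two for arbitrary $f^+$:
$$\sigma^2_{q,q}\big|_{\alpha=0}=\rho v\,e^{-2\gamma t}\!\int_0^t\! d\tau\Big\{\gamma\tau\big[I_0(2\gamma\tau)+I_1(2\gamma\tau)\big]+\frac{f^+-f^-}4\big[e^{2\gamma\tau}-I_0(\gamma\tau)^2\big]\Big\}, \tag{10}$$
$$\sigma^2_{q,a}\big|_{\alpha=0}=\sigma^2_{q,q}\big|_{\alpha=0}+\rho vf^+f^-e^{-2\gamma t}\int_0^td\tau\,I_0(2\gamma\tau). \tag{11}$$

| | $t\to0$, up to $O(t^3)$ | $t\to\infty$, leading order |
|---|---|---|
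| $\sigma^2_{a,a}=\sigma^2_{a,q}$ | $\rho vf^+t+\big[b-\frac{\rho v\gamma}4(3f^+-f^-)\big]t^2$ | $\rho\sqrt{\frac{D_{\rm eff}t}\pi}\big[1+(\sqrt2-1)g\big]$ |
| $\sigma^2_{q,q}$ | $\big[b+\frac{\rho v\gamma}4(3f^++f^-)\big]t^2$ | $\rho\sqrt{\frac{D_{\rm eff}t}\pi}\big[\frac1{\sqrt2}+(\sqrt2-1)g\big]$ |
| $\sigma^2_{q,a}$ | $\rho vf^+f^-t+\big[b+\frac{\rho v\gamma}4(3f^+-f^-)(f^+-f^-)\big]t^2$ | $\rho\sqrt{\frac{D_{\rm eff}t}\pi}\big[\frac1{\sqrt2}+(\sqrt2-1)g\big]$ |

*Table 1. Limiting forms of the variance, with $b=\frac\alpha2\rho^2v^2f^+f^-$ and $g=\kappa\rho\ell$. Setting $b=g=0$ reproduces table 1 of [10].*

The ratio of annealed to quenched variances at long times thus decreases from $\sqrt2$ to $1$ as $g$ grows.

**High density.** Fix $t$ and $\alpha>0$, and let $\rho\to\infty$. Then $Q/(\rho vt)$ converges in distribution to a random variable $Y\in[0,1]$ with moments
$$M_k=\frac{k!}{(vt)^k}\int_{-vt<x_1<\dots<x_k<0}\bar u_k\;d^kx,\qquad \bar u_k=\mathbb E_m u_k. \tag{12}$$
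The limit is the same in all four ensembles. In the quenched cases the conditional law converges in probability.

The variance of $Y$ is $\Delta/(vt)^2>0$, so the fluctuations of $Q$ are of the same order as its mean. For $0<f^+<1$, the law of $Y$ converges as $\gamma t\to0$ to the Beta law
$$P(y)=\frac{\Gamma(1/\kappa)}{\Gamma(f^+/\kappa)\,\Gamma(f^-/\kappa)}\;y^{f^+/\kappa-1}(1-y)^{f^-/\kappa-1}. \tag{13}$$
At zero magnetization this law is uniform for $\alpha=2/3$ and bimodal for larger $\alpha$. At $\alpha=1$ it is the arcsine law.

**Large currents.** Let $\alpha>0$. Take any fixed initial configuration with $N_t/(vt)\to\rho$, such as a lattice or almost any Poisson sample, with arbitrary initial states. For $0<q<1$,
$$\lim_{t\to\infty}\frac{\ln\mathrm{Prob}(Q\ge q\rho vt)}{\gamma t\,\ln(\gamma t)}=-\frac q\kappa . \tag{14}$$
The same limit holds when the magnetization is annealed. When the density is annealed, for every $q>0$,
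$$\lim_{t\to\infty}\frac{\ln\mathrm{Prob}(Q\ge q\rho vt)}{\rho vt\,\ln\ln(\gamma t)}=-q . \tag{15}$$

For the ideal gas, the quenched logarithm is of order $-t^2$ [8,11] and the annealed one is $-\frac12q\rho vt\ln t$. Any amount of alignment therefore changes both speeds. The mechanism appears in appendix C: a flock of $M$ particles breaks up or turns at a rate close to $(\gamma/\kappa)\ln M$, although its members tumble at the total rate $\gamma M$. A related $Q\ln Q$ tail was predicted for heat transport from macroscopic fluctuation theory [24].

## 4. Many particle propagators

### 4.1. Plane waves

Put $\zeta=w/(1+w)$. Then $dw/w=d\zeta/[\zeta(1-\zeta)]$, and $C_j$ becomes the circle $|\zeta|=r_j/(1+r_j)$. The exponential in (6) is
$$\Phi(\zeta;x)=e^{A(\zeta^{-1}-1)+B(\zeta-1)}=\sum_{j\in\mathbb Z}S_j(x)\,\zeta^{-j}. \tag{16}$$
For $|x|<vt$, the coefficient $S_j(x)>0$ is the probability that $N_A-N_B=j$, where $N_A$ and $N_B$ are independent Poisson variables of means $A$ and $B$. In particular, $u_1=\sum_{j\ge\nu}S_j$.

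### 4.2. Three properties of the contour integral

We regard (6) as a function of arbitrary states $m_i$ and ordered positions in the light cone $|x_i|\le vt$.

*(i) Free motion.* We have $(\partial_t-v\partial_x)\Phi=\gamma(\zeta-1)\Phi$ and $(\partial_t+v\partial_x)\Phi=\gamma(\zeta^{-1}-1)\Phi$. Hence, if $F_i$ flips $m_i$,
$$\partial_tu_k=\sum_i\big[v\,m_i\,\partial_{x_i}+\gamma(F_i-1)\big]u_k. \tag{17}$$

*(ii) Collisions.* If $x_i=x_{i+1}$ then, displaying only $m_i$ and $m_{i+1}$,
$$u_k(+,-)=(1-\alpha)\,u_k(-,+)+\tfrac\alpha2\big[u_k(+,+)+u_k(-,-)\big]. \tag{18}$$
To see this, note that the difference of the two sides is the integral for $u_k(+,+)$ with the extra factor
$$\zeta_{i+1}-(1-\alpha)\zeta_i-\tfrac\alpha2(1+\zeta_i\zeta_{i+1})=\frac{w_{i+1}-w_i-\kappa}{(1+\kappa)(1+w_i)(1+w_{i+1})}. \tag{19}$$
This factor cancels the pole at $w_{i+1}=w_i+\kappa$. The other singularities in $w_{i+1}$ lie inside $C_i$ or outside $C_{i+1}$, so $C_{i+1}$ can be shrunk onto $C_i$. The integrand is antisymmetric in $w_i$ and $w_{i+1}$, and the integral vanishes.

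*(iii) Edges of the cone.* If $x_1=-vt$ and $m_1=-1$, then $A_1=0$ and $\nu_1=1$. The integrand is analytic inside $C_1$, so $u_k=0$.

If $x_k=vt$ and $m_k=+1$, then $B_k=\nu_k=0$. The factors containing $w_k$ are analytic outside $C_k$ and behave as $1/w_k$ at infinity. So $u_k=u_{k-1}$, with the last particle removed.

We accordingly extend $u_k$ beyond the cone. It is zero if $x_1\le-vt$. Otherwise we delete the particles with $x_i\ge vt$ and apply (6) to the rest, with $u_0=1$. The extension does not depend on the states of particles outside the open cone. Thus (18) remains true, and so does (17) away from the edges.

### 4.3. Derivation of the moment formula

Fix $t$. For $0\le s<t$, define along the $N$-particle trajectory
$$H(s)=\sum_{|S|=k}u_k\big(x_S(s),m_S(s);\,t-s\big), \tag{20}$$
where $S$ runs over sets of $k$ labels listed in increasing order. The function $H$ is bounded. We show that it is a martingale by considering each kind of change.

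First consider one collision of particles $i$ and $i+1$.

- Terms containing neither label do not change.
- Terms containing both labels keep their mean, by (18).
- The remaining terms come in pairs $S'\cup\{i\}$ and $S'\cup\{i+1\}$. The two particles have the same position and occupy the same slot in the ordered list. The sum of the two terms therefore has the form $h(m_i)+h(m_{i+1})$. Under (2) its mean stays equal to $h(+)+h(-)$.

So a single collision preserves the mean of $H$. By optional stopping, so does a whole cascade.

Next, a tumble of particle $i$ occurs at rate $\gamma$. Together with its cascade, it changes $H$ on average by $(F_i-1)H$. During free flight, (17) gives $dH/ds=-\gamma\sum_i(F_i-1)H$. These two contributions cancel.

Finally, the cone $|x|<v(t-s)$ shrinks at speed $v$, so no particle enters it. A particle can leave only as a left-mover through the left edge or as a right-mover through the right edge. By (iii), $H$ is continuous at these moments. The number of events has finite mean, so $H$ is a martingale.

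Shortly before time $t$, every particle is outside the open cone. Those on the left end at $x\le0$. Those on the right end at $x>0$, unless a tumble has occurred exactly on the right edge, which has probability zero. Hence $H(t^-)=\binom Qk$ almost surely. Equating its mean to $H(0)$ proves (5).

Taking $N=k$ identifies $u_k$: it is the probability that all particles of an isolated $k$-particle system are in $x>0$ at time $t$. In particular $0\le u_k\le1$, and $u_1(x,m;t)$ is the free function $U^m(-x,t)$ of [10].

## 5. Current fluctuations for different initial conditions

By (5), only the particles initially in $(-vt,0]$ matter. As $L\to\infty$ they form two independent Poisson processes with densities $\rho f^\pm$. This is also true when the list of states is held fixed, because the fraction of $+$ states tends to $f^+$. Since $Q\le N_t$, all moments converge, and the $(a,q)$ and $(a,a)$ ensembles coincide.

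### 5.1. Variance for annealed density

Averaging (5) for $k=1$ and $k=2$ gives the mean $\mu$ and the variance $\sigma^2_{a,a}=\mu+\rho^2\Delta$, where
$$\Delta=2\int_{-vt<x_1<x_2<0}\big[\bar u_2(x_1,x_2)-\bar u_1(x_1)\bar u_1(x_2)\big]\,dx_1dx_2. \tag{21}$$
The subtraction replaces the two-body factor in (6) by
$$\frac\kappa{w_2-w_1-\kappa}=\frac{\kappa(1-\zeta_1)(1-\zeta_2)}{\zeta_2-\zeta_1-\kappa(1-\zeta_1)(1-\zeta_2)}.$$
The numerator cancels the pole of the measure at $\zeta_2=1$, so we may enlarge that contour to $|\zeta_2|>1$. Setting $\zeta_1=\zeta$ and $\zeta_2=1/\eta$ gives
$$\bar u_2-\bar u_1\bar u_1=\frac\alpha2\oint\!\!\oint\frac{d\zeta\,d\eta}{(2\pi \mathrm i)^2\zeta\eta}\,\frac{(f^++f^-\zeta)(f^-+f^+\eta)}{\mathcal D(\zeta,\eta)}\,\Phi(\zeta;x_1)\,\Phi(\eta^{-1};x_2). \tag{22}$$

Since $\mathcal D\ne0$ for $|\zeta|,|\eta|<1$, we can choose $|\zeta|<|\eta|<1$. The integrand is exponential in both positions. Integrating over $x_1$ and then $x_2$ produces the factors
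$$\frac{2\ell\zeta}{1-\zeta^2}\qquad\text{and}\qquad\frac{2\ell\zeta\eta}{(\eta-\zeta)(1+\zeta\eta)}.$$
At the lower limit $-vt$ we have $A=0$. Both boundary terms there are analytic inside the $\zeta$ contour and drop out. The remaining term is (8).

To see that $\Delta>0$, expand $1/\mathcal D=\sum_{n\ge0}\mathbb E[\zeta^{J_n}\eta^{L_n}]$. Here $(J_n,L_n)$ is a random walk from the origin with steps $(1,0)$, $(0,1)$ and $(1,1)$, of probabilities $\alpha/2$, $\alpha/2$ and $1-\alpha$. With $a_j=f^+S_j+f^-S_{j+1}$, equations (16) and (22) give
$$\Delta=\alpha\sum_{n\ge0}\mathbb E\int_{-vt<x_1<x_2<0}a_{J_n}(x_1)\,a_{-L_n-1}(x_2)\,dx_1dx_2. \tag{23}$$
Every term is positive. The limits of $\Delta$ used in table 1 are derived in appendix A.

### 5.2. Variance for quenched density

By (4), $\sigma^2_{q,q}$ is the average of the variance of $Q$ given positions and states. Likewise, $\sigma^2_{q,a}$ is the average of the variance given positions only.

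By (5) with $k=1$, the corresponding conditional means are $\sum_iu_1(x_i,m_i)$ and $\sum_i\bar u_1(x_i)$. Both are linear statistics of a Poisson process. The law of total variance therefore gives
$$\sigma^2_{q,q}=\sigma^2_{a,a}-\rho\int_{-vt}^0\mathbb E_m[u_1^2]\,dx,\qquad \sigma^2_{q,a}=\sigma^2_{a,a}-\rho\int_{-vt}^0\bar u_1^{\,2}\,dx. \tag{24}$$
The subtracted terms do not depend on $\alpha$. This proves (7) in the remaining two ensembles. Equations (10) and (11) are obtained in appendix B.

### 5.3. High density limit

Given $N_t=n$, the unordered pairs $(x_i,m_i)$ are independent and identically distributed. The right side of (5), divided by $\binom nk$, is the average of a function with values in $[0,1]$ over all $k$-subsets. Its mean is $M_k$. Its variance is at most $k^2/n$, because disjoint subsets are independent.

Since $N_t/(\rho vt)\to1$ and $Q\le N_t$, it follows that $\langle Q^k\rangle/(\rho vt)^k\to M_k$, both in probability and in mean. The convergence therefore survives averaging over either field. The bounds $0\le M_k\le1$ imply that these moments determine a law on $[0,1]$. This proves the convergence stated in (12), and (21) gives $M_2-M_1^2=\Delta/(vt)^2$.

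As $\gamma t\to0$, all $A_i$ and $B_i$ tend to zero uniformly, and (6) can be evaluated by residues. The only possible pole inside $C_1$ is $w_1=0$. Taking its residue turns each remaining factor $1/w_j$ into $1/(w_j-\kappa)$. The next residue is then at $w_2=\kappa$, and so on. Thus
$$u_k\to\prod_{i=1}^k z_i^{\nu_i},\qquad z_i=\frac{(i-1)\kappa}{1+(i-1)\kappa},\qquad M_k\to\prod_{i=0}^{k-1}\frac{f^++i\kappa}{1+i\kappa}, \tag{25}$$
with $0^0=1$. These are the moments of (13).

### 5.4. Large currents for quenched density

In this subsection and the next we set $v=\gamma=1$, $n=\lceil q\rho t\rceil$ and $k=\lceil t/\ln t\rceil$. We have
$$\mathbf 1_{Q\ge n}\le\binom Qn\le2^{N_t}\,\mathbf 1_{Q\ge n}.$$
Equation (5) therefore gives
$$2^{-N_t}\max_{|S|=n}u_n(S)\ \le\ \mathrm{Prob}(Q\ge n)\ \le\ 2^{N_t}\max_{|S|=n}u_n(S). \tag{26}$$

Appendix C proves two bounds, uniformly in the states and in the positions $-t<x_1<\dots<x_n\le0$. For each fixed $\epsilon\in(0,1)$,
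$$\ln u_n\le-\frac{|x_k|\ln t}{(1+\epsilon)\kappa}+O(t\ln\ln t), \tag{27}$$
$$\ln u_n\ge-\frac{|x_1|\ln t}\kappa-O(t)\qquad\text{if }|x_1|\le(1-\epsilon)t. \tag{28}$$

In any $n$-subset, $n-k+1$ particles lie in $[x_k,0]$. The configuration has asymptotic density $\rho$ and $k=o(t)$, so $|x_k|\ge qt-o(t)$. On the other hand, the $n$ particles nearest the origin have $|x_1|=qt+o(t)$.

We insert these estimates into (26) and use $N_t=O(t)$. Letting $\epsilon\to0$ proves (14). The bounds are uniform in the states, so they also hold after averaging over the magnetization.

### 5.5. Large currents for annealed density

For the lower bound, require exactly $n$ particles in $(-t/\ln t,0]$ and no others in $(-t,0]$. This has probability
$$e^{-\rho t}\,\frac{(\rho t/\ln t)^n}{n!}=e^{-n\ln\ln t+O(t)}.$$
Given this event, all $n$ particles end in $x>0$ with probability at least $e^{-O(t)}$, by (28).

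For the upper bound, averaging (5) gives
$$\mathrm{Prob}(Q\ge n)\le\rho^n\int_{-t<x_1<\dots<x_n<0}\bar u_n\,d^nx .$$
Split the domain at $|x_k|=y$, where $y=t(\ln\ln t)^2/\ln t$. Where $|x_k|\le y$, we use $\bar u_n\le1$. This part contributes at most
$$\frac{\rho^n\,t^{k-1}\,y^{n-k+1}}{(k-1)!\,(n-k+1)!}\le\frac{(2\rho t)^n}{n!}\Big(\frac yt\Big)^{n-k+1}=e^{-(1+o(1))\,n\ln\ln t}.$$
By (27), the rest contributes at most $\exp[-t(\ln\ln t)^2/(2\kappa)+O(t\ln\ln t)]$, which is negligible in comparison. This proves (15).

## 6. Conclusion and discussion

We have extended the exact theory of current fluctuations of RTPs from the ideal gas to a gas with aligning collisions of any strength. The solution gives all moments from any initial configuration, and the variance in all four ensembles at all times.

Some features of the ideal gas survive. The mean current and the differences between the four variances are unchanged. So is the short time law $\rho v\gamma t^2/4$ at $f^+=0$ noticed in [10]. In contrast, the ratio $\sqrt2$, self-averaging at high density and the $t^2$ speed of the quenched large deviations all fail for every $\alpha>0$.

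The solution relies on collisions occurring at contact and preserving the magnetization on average. We have not resummed (5) into a closed rate function on the diffusive scale $Q\sim\sqrt t$. That problem and the treatment of majority-type alignment rules remain open.

## Appendix A. Limiting forms of $\Delta$

At short times $A_i,B_i=O(\gamma t)$, so (25) gives $\bar u_2-\bar u_1\bar u_1=\frac\alpha2f^+f^-+O(\gamma t)$. Hence
$$\Delta=\tfrac\alpha2f^+f^-v^2t^2+O(t^3).$$

At long times set $v=\gamma=1$, so that $A+B=t$ and $A-B=x$. We evaluate $S_j=\oint\zeta^{j}\,\Phi\,d\zeta/(2\pi \mathrm i\zeta)$ on the circle $\zeta=e^{-h+\mathrm i\theta}$. For $|h|\le1$,
$$|\zeta^j\Phi|\le\exp\big[-h(j-x)+th^2-t(1-\cos\theta)/e\big].$$
Choosing $h=\pm t^{-1/2}$ gives, for $t\ge1$,
$$S_j(x)\le C\,t^{-1/2}e^{-|j-x|/\sqrt t}. \tag{A.1}$$
Taking $h=0$ and rescaling $\theta$ by $\sqrt t$ gives the local limit $\sqrt t\,S_j(x)\to G(y-\xi)$ when $j/\sqrt t\to y$ and $x/\sqrt t\to\xi$. Here $G$ is the standard Gaussian density.

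By (A.1), the integrand of (23) is at most $Ct^{-1}e^{-(J_n+|x_1|)/\sqrt t}$, and $x_2$ ranges over an interval of length $|x_1|$. The variable $J_n$ is binomial with success probability $1-\alpha/2$. The $n$th term of (23) is therefore at most $Ce^{-cn/\sqrt t}$, and dominated convergence applies on the scale $n\sim\sqrt t$.

Both $J_n/n$ and $L_n/n$ tend to $1-\alpha/2$, and $\alpha/(1-\alpha/2)=2\kappa$. We obtain
$$\frac\Delta{\sqrt t}\to2\kappa\int_0^\infty dy\int_{\xi_1<\xi_2<0}G(y-\xi_1)\,G(y+\xi_2)\,d\xi_1d\xi_2 .$$
In the variables $Z_1=y-\xi_1$ and $Z_2=y+\xi_2$, the allowed values of $y$ fill an interval of length $\frac12\max(Z_1-|Z_2|,0)$. In polar coordinates, the Gaussian average of this length is $(\sqrt2-1)/(2\sqrt{2\pi})$. Restoring units,
$$\Delta\simeq(\sqrt2-1)\,\kappa\ell\,\sqrt{D_{\rm eff}\,t/\pi}.$$
Adding the ideal gas limits of [10] gives table 1.

## Appendix B. Inversion of the ideal gas transforms

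Let $K$ be the complete elliptic integral of the first kind in the parameter convention. Equation (8) of [10] reads
$$\tilde\sigma^2_{q,q}\big|_{\alpha=0}=\frac{\rho v}{s+2\gamma}\Big[\frac\gamma{s\sqrt{s(s+4\gamma)}}+(f^+-f^-)\Big(\frac1{4s}-\frac{K\big(-8\gamma(s+2\gamma)/s^2\big)}{2\pi s}\Big)\Big].$$
The imaginary modulus and Landen transformations give
$$\frac2{\pi s}K\Big(-\frac{8\gamma(s+2\gamma)}{s^2}\Big)=\frac2{\pi(s+2\gamma)}K\Big(\frac{4\gamma^2}{(s+2\gamma)^2}\Big).$$
The right side is the square lattice Green's function, that is, the Laplace transform of $e^{-2\gamma t}I_0(\gamma t)^2$. The first term in the bracket is the transform of $\gamma te^{-2\gamma t}[I_0(2\gamma t)+I_1(2\gamma t)]$. Convolution with $e^{-2\gamma t}$ yields (10).

By (24),
$$\sigma^2_{q,a}-\sigma^2_{q,q}=\rho f^+f^-\int_0^\infty(U^+-U^-)^2\,dz.$$
Equations (49) and (54) of [10] give the transform of this integral as $v/[(s+2\gamma)\sqrt{s(s+4\gamma)}]$. The inverse transform of $1/\sqrt{s(s+4\gamma)}$ is $e^{-2\gamma t}I_0(2\gamma t)$, and (11) follows.

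## Appendix C. Bounds on $u_n$

We keep $v=\gamma=1$, $n=\lceil q\rho t\rceil$ and $k=\lceil t/\ln t\rceil$, with $t$ large.

### C.1. Upper bound

We first bound the two-body factor in (6). Let $l_j=-r_j/(1+2r_j)$ and $i<j$. By the triangle inequality, $\delta=w_j-w_i$ lies on or outside the circle with diameter $[l_j-l_i,\ r_j-r_i]$. Moreover $l_j-l_i<0<\kappa<r_j-r_i$.

The Möbius map $\delta\mapsto\delta/(\delta-\kappa)$ sends this exterior region to a disc symmetric about the real axis. One end of the real diameter of that disc lies in $(0,1)$, and the other is the image of $r_j-r_i$. Hence
$$\Big|\frac{w_j-w_i}{w_j-w_i-\kappa}\Big|\le1+\frac\kappa{r_j-r_i-\kappa}.$$

For the one-body factors, $|\zeta^\nu\Phi(\zeta)|\le\Phi(|\zeta|)$ because $A,B\ge0$. Also $\oint_{C_j}|dw/w|\le C\ln(2+r_j)$. Using $A_j-B_j=x_j$ and $A_j\le t/2$, we find
$$\ln u_n\le\sum_j\Big[\frac{x_j}{1+r_j}+\frac t{2r_j^2}+\ln\big(C\ln(2+r_j)\big)\Big]+\sum_{i<j}\frac\kappa{r_j-r_i-\kappa}.$$

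Now choose $r_j=(1+\epsilon)\kappa j$ for $j\le k$, and $r_j=\kappa tj$ for $j>k$. The terms are bounded as follows.

- Pairs with $j\le k$ contribute at most $k(1+\ln k)/\epsilon=O(t)$.
- The other pairs contribute at most $n^2/(t-1)=O(t)$.
- The terms $t/(2r_j^2)$ sum to $O(t)$.
- The double logarithms sum to $O(t\ln\ln t)$.

Finally, all $x_j$ are non-positive and $x_j\le x_k$ for $j\le k$, so
$$\sum_j\frac{x_j}{1+r_j}\le-|x_k|\,\frac{\ln k-O(1)}{(1+\epsilon)\kappa}.$$
Since $\ln k\ge\ln t-\ln\ln t$ and $|x_k|<t$, this proves (27).

### C.2. Lower bound

Recall that $u_n$ is the probability that all particles of an isolated $n$-particle system end in $x>0$. We estimate the probability that particle 1 pushes all the others across the origin.

If particle 1 starts as a left-mover, no particle can reach it before it tumbles. So with probability at least $1-e^{-1}$ it is a right-mover at some first time $T_0\le1$.

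While particle 1 moves right, let $1,\dots,M$ be its flock. Consider a cascade at its position. Equation (19) with $w_i=(i-1)\kappa$ shows that each collision preserves the mean of $\prod_iz_i^{\nu_i}$. Here the product runs over the particles at that point and $z_i$ is defined in (25).

At the end of the cascade, the left-movers precede the right-movers. Since $z_1=0$, the product then equals $1$ if all particles move right and $0$ otherwise. Its initial value is therefore the probability that particle 1 keeps its direction. This has two consequences.

- Tumbles in the flock reverse particle 1 at the rate $\sum_{i\le M}(1-z_i)$, which is at most $\lambda=1+\kappa^{-1}\ln n$.
- In a meeting with $j$ left-movers, particle 1 keeps its direction with probability $z_{M+1}\cdots z_{M+j}$. Its flock then has size $M+j$.

It follows that
$$e^{\lambda s}\;\mathbf 1\{\text{no reversal in }[T_0,T_0+s]\}\prod_{i=M+1}^nz_i$$
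is a submartingale in $s$. The probability of no reversal during a time $T$ is thus at least
$$e^{-\lambda T}\prod_{i=2}^nz_i\ \ge\ e^{-\lambda T}(en)^{-1/\kappa}.$$

Take $T=|x_1|+1+t^{2/3}$. For large $t$ we have $T_0+T<t$, because $|x_1|\le(1-\epsilon)t$. If no reversal occurs, all particles are at $x\ge t^{2/3}$ at time $T_0+T$.

It remains to keep them in $x>0$. By the one-particle martingale of section 4.3, the expected number that end in $x\le0$ is $\sum_i(1-u_1)$, evaluated at time $T_0+T$. Particles beyond the cone contribute zero. For the others, the Chernoff bound gives
$$1-u_1\le\mathrm{Prob}(N_A\le N_B)\le e^{-(\sqrt A-\sqrt B)^2}\le e^{-x^2/(2t)}\le e^{-t^{1/3}/2}.$$
As $n=O(t)$, all particles end in $x>0$ with conditional probability at least $1/2$. Multiplying the three probabilities,
$$u_n\ge\tfrac12(1-e^{-1})\,(en)^{-1/\kappa}\,e^{-\lambda T},$$
which implies (28).

## References

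[1] Ramaswamy S 2010 *Annu. Rev. Condens. Matter Phys.* **1** 323

[2] Tailleur J and Cates M E 2008 *Phys. Rev. Lett.* **100** 218103

[3] Czirók A, Barabási A-L and Vicsek T 1999 *Phys. Rev. Lett.* **82** 209

[4] Ó Laighléis E, Evans M R and Blythe R A 2018 *Phys. Rev. E* **98** 062127

[5] Derrida B and Gerschenfeld A 2009 *J. Stat. Phys.* **137** 978

[6] Krapivsky P L and Meerson B 2012 *Phys. Rev. E* **86** 031106

[7] Banerjee T, Jack R L and Cates M E 2022 *Phys. Rev. E* **106** L062101

[8] Banerjee T, Majumdar S N, Rosso A and Schehr G 2020 *Phys. Rev. E* **101** 052101

[9] Jose S, Rosso A and Ramola K 2023 *Phys. Rev. E* **108** L052601

[10] Jose S, Rosso A and Ramola K 2023 Effect of initial conditions on current fluctuations in non-interacting active particles, arXiv:2310.16811

[11] Touzo L, Le Doussal P and Schehr G 2026 Density and current fluctuations for run-and-tumble particles with and without interactions, arXiv:2611.03187

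[12] Jangid S, Kumbhakar A, Klamser J U and Sadhu T 2026 Current fluctuations in a gas of active Ornstein–Uhlenbeck particles, arXiv:2608.25916

[13] Sharma K, Jangid S, Pattanayak A, Arnoulx de Pirey T, Klamser J and Sadhu T 2026 Current fluctuations in active ideal gases from phase-space hydrodynamics, arXiv:2612.49849

[14] Agranov T, Ro S, Kafri Y and Lecomte V 2023 *SciPost Phys.* **14** 045

[15] Jose S, Dandekar R and Ramola K 2023 arXiv:2301.10680

[16] Chakraborty T and Pradhan P 2023 Time-dependent properties of run-and-tumble particles. II. Current fluctuations, arXiv:2309.02896

[17] Borodin A, Corwin I and Sasamoto T 2014 *Ann. Probab.* **42** 2314

[18] Barraquand G and Corwin I 2015 Random-walk in Beta-distributed random environment, arXiv:1503.04117

[19] Barraquand G and Rychnovsky M 2019 Large deviations for sticky Brownian motions, arXiv:1905.10280

[20] Corwin I and Petrov L 2016 *Commun. Math. Phys.* **343** 651

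[21] Povolotsky A M 2013 *J. Phys. A: Math. Theor.* **46** 465205

[22] Priezzhev V B, Ivashkevich E V, Povolotsky A M and Hu C-K 2001 *Phys. Rev. Lett.* **87** 084301

[23] Carinci G, Giardinà C and Redig F 2021 Consistent particle systems and duality, *Electron. J. Probab.* **26**

[24] Meerson B and Sasorov P V 2013 Extreme current fluctuations in a nonstationary stochastic heat flow, arXiv:1309.5241
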